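\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amscd,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Art}{(\mathrm{Art}_r)}

\title{On the versality of iterated universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Kawamata:
the iterated universal extensions of a simple collection in an abelian category are flat over their
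endomorphism rings, and form a versal multi-pointed non-commutative deformation.
The method is adapted from an argument of Pa\v{s}k\={u}nas on projective envelopes.
\end{abstract}

\maketitle

\section{introduction}

We shall give a short proof of the main theorem of Kawamata's theory of non-commutative deformations of
simple collections (\cite{Kawamata}~Theorem~4.8).
Objects $F_1,\dots,F_r$ of an abelian category, linear over a field $\Bbbk$, form a {\em simple collection}
if their sum $F$ satisfies $\End(F)=\Bbbk^r$.
When $\Ext^1(F,F)$ is finite dimensional, one can start from $F$ and take universal extensions by the $F_i$
repeatedly, to obtain a tower
\[
\cdots \to F^{(2)} \to F^{(1)} \to F^{(0)}=F.
\]
The theorem says that each $F^{(n)}$ is a deformation of the collection over its own endomorphism ring,
and that this sequence of deformations is versal.

Deformations of several objects over a non-commutative base were introduced by Laudal \cite{Laudal},
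who obtained versal families from obstruction theory.
They were applied to threefold flops by Donovan and Wemyss \cite{DW}.
For coherent sheaves there is also a construction by $A_\infty$-algebras (\cite{Kawamata2}).
The description by universal extensions is the one which leads to the relative exceptional and spherical
objects of \cite{Kawamata}.

The original proof first studies the endomorphisms which preserve a filtration of $F^{(n)}$,
and shows by counting dimensions that there are no others.
Versality is then proved along small extensions of the base ring.
At each step one forms a fiber product of deformations, proves that it is flat, and distinguishes whether
an extension splits.
Another argument is needed for the tangent map.

Bodzenta and Bondal \cite{BB1}, \cite{BB2} found a categorical approach.
They prove that the extension closure of the $F_i$ is an abelian category of finite length
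(for modules this goes back to Ringel \cite{Ringel}), and construct projective generators of its
subcategories of bounded Loewy length.
They identify deformations with exact functors, and exact functors between such subcategories with
conjugacy classes of ring homomorphisms.

Our starting point is an argument of Pa\v{s}k\={u}nas (\cite{Paskunas}~\S 3) in the representation theory of
$p$-adic groups.
In his setting, the morphisms from a projective envelope $P$ to a deformation over a local ring $S$
form a free $S$-module of rank one.
A generator $u$ then defines a homomorphism $g: \End(P) \to S$ by the formula
\[
g(a)\,u=u\,a.
\]
The objects $F^{(n)}$ are usually not projective.
But we observe that projectivity is unnecessary: once $u$ is given, the freeness follows from the left
exactness of $\Hom$ and the equality $\Hom(P,F)=\Bbbk^r$.
Thus we need not construct a category in which $F^{(n)}$ is projective.
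The one formula above gives the transition maps between the rings $\End(F^{(n)})$,
the classifying map of any deformation, and the uniqueness of this map up to conjugation.
The assertions on tangent spaces are consequences of this uniqueness.
Besides the formal properties of tensor products, we use only the snake lemma and the exact sequences for
$\Ext^1$ and $\Tor_1$.
The field and the category are arbitrary, and no result of the papers mentioned above is assumed.

In \S 2, we recall the definitions and prove a standard lemma.
In \S 3, we prove the freeness (Proposition~\ref{free}).
In \S 4, we apply it to the tower of universal extensions and obtain the theorem (Theorem~\ref{main}).

As in \cite{Kawamata}, ``NC'' means not necessarily commutative.

\section{review of $r$-pointed NC deformations}

We fix a field $\Bbbk$, a $\Bbbk$-linear abelian category $\mathcal A$, and objects $F_1,\dots,F_r$ of
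$\mathcal A$.
The product ring $\Bbbk^r$, with standard idempotents $e_1,\dots,e_r$, acts on $F=\bigoplus F_i$.
The definitions in this section are those of \cite{Kawamata}~\S 2.

An {\em $r$-pointed algebra} is a $\Bbbk$-algebra $R$ which contains $\Bbbk^r$, together with an algebra
retraction $R \to \Bbbk^r$, $a \mapsto \bar a$.
We write $M_R$ for the kernel of the retraction.
Homomorphisms of $r$-pointed algebras fix the $e_i$ and commute with the retractions.
We write $R \in \Art$ if $\dim_{\Bbbk} R<\infty$ and $M_R$ is nilpotent.
In this case every simple $R$-module is a direct summand of $R/M_R$.
Modules are finitely generated right modules (see Remark~\ref{remarks}(1)).

Let $R \in \Art$ act from the left on an object $G$ of $\mathcal A$, through a $\Bbbk$-algebra homomorphism
$R \to \End(G)$.
Free presentations of modules define a right exact functor $N \mapsto N \otimes_R G$, and we have
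$\Hom(N \otimes_R G,X)=\Hom_R(N,\Hom(G,X))$.
We call $G$ {\em flat} if this functor is exact.
An element $x \in N$, regarded as a homomorphism $R \to N$, induces a morphism $[x]: G \to N \otimes_R G$.
For an ideal $I$, we have $R/I \otimes_R G=G/IG$, where $IG$ is the sum of the images of the elements of $I$.

\begin{Defn}
An {\em $r$-pointed NC deformation} of $\{F_i\}$ over $R \in \Art$, or simply a {\em deformation},
is an object $G$ with a flat action of $R$, together with a $\Bbbk^r$-linear isomorphism
$\phi: R/M_R \otimes_R G \to F$.
We call the resulting morphism $q: G \to F$ the {\em projection}.
It determines $\phi$, and satisfies $qa=\bar aq$ for $a \in R$.
An {\em isomorphism} of deformations is an $R$-linear isomorphism which commutes with the projections.
\end{Defn}

If $g: R \to S$ is a homomorphism in $\Art$, then $N \otimes_S (S \otimes_R G)=N \otimes_R G$ for every
$S$-module $N$.
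Hence $S \otimes_R G$ is a deformation over $S$.
We denote it by $g_*G$.
Its projection is the $S$-linear morphism whose composition with $[1]: G \to S \otimes_R G$ is $q$.

\begin{Defn}\label{versal}
Let $F^{(n)}$ be deformations over $R^{(n)} \in \Art$, and write $M^{(n)}=M_{R^{(n)}}$.
Suppose that we have surjective homomorphisms $f_n: R^{(n+1)} \to R^{(n)}$ with
$f_{n*}F^{(n+1)} \cong F^{(n)}$.
This sequence is {\em versal} if the following hold.
\begin{enumerate}
\item Every deformation $G$ over any $S \in \Art$ is isomorphic to $g_*F^{(n)}$ for some $n$ and some
homomorphism $g: R^{(n)} \to S$.
\item The spaces $M^{(n)}/(M^{(n)})^2$ for large $n$ are identified with each other by the $f_n$,
and the map $dg: M^{(n)}/(M^{(n)})^2 \to M_S/M_S^2$ induced by $g$ depends only on $G$.
\end{enumerate}
\end{Defn}

The following lemma is standard; its second part is the local criterion of flatness.

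\begin{Lem}\label{length}
Let $R \in \Art$.

(1) Let $\theta: T \to U$ be a natural transformation between additive functors from $R$-modules to an abelian
category, where $T$ is right exact and $U$ is left exact.
If $\theta_{R/M_R}$ is an isomorphism, then so is $\theta_N$ for every $N$.

(2) If $R$ acts on $G$ and $M_R \otimes_R G \to G$ is a monomorphism, then $G$ is flat.
\end{Lem}

\begin{proof}
(1) The assertion holds for simple modules, since they are direct summands of $R/M_R$.
An exact sequence $0 \to N' \to N \to N'' \to 0$ gives exact rows $TN' \to TN \to TN'' \to 0$ and
$0 \to UN' \to UN \to UN''$.
If $\theta_{N'}$ and $\theta_{N''}$ are isomorphisms, then so is $\theta_N$ by the snake lemma.
We conclude by induction on the length.

(2) Define $\Tor_1(N,G)$ by a resolution of $N$ by free modules of finite rank.
The assumption says that $\Tor_1(R/M_R,G)=0$.
Hence $\Tor_1(N,G)$ vanishes for simple $N$, and then for all $N$ by induction on the length.
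\end{proof}

\section{liftings and ring homomorphisms}

In this section we consider an object $P=\bigoplus P_i$ and a direct sum $\pi: P \to F$ of morphisms
$P_i \to F_i$ such that
\begin{equation}\label{top}
\Bbbk^r \to \Hom(P,F), \quad c \mapsto c\pi, \quad \text{is bijective.}
\end{equation}
Then $R=\End(P)$ is an $r$-pointed algebra: $e_i$ is the projector onto $P_i$,
and $\bar a$ is defined by $\bar a\pi=\pi a$.

\begin{Defn}
Let $G$ be a deformation with projection $q$.
A {\em lifting} of $\pi$ to $G$ is a morphism $u: P \to G$ such that $qu=\pi$ and $ue_i=e_iu$ for all $i$.
\end{Defn}

The next proposition is the argument of \cite{Paskunas}~\S 3 with the projectivity of $P$ removed.

\begin{Prop}\label{free}
Let $G$ be a deformation over $S \in \Art$, and let $u$ be a lifting of $\pi$ to $G$.

(1) The map $S \to \Hom(P,G)$, $s \mapsto su$, is bijective.

(2) The formula $g_u(a)u=ua$ defines a homomorphism of $r$-pointed algebras $g_u: R \to S$.

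(3) If $u'$ is another lifting, then $g_{u'}=s\,g_u\,s^{-1}$ for some $s \in 1+M_S$.
\end{Prop}

\begin{proof}
(1) For an $S$-module $N$, we consider the natural map
\[
\theta_N: N \to \Hom(P,N \otimes_S G), \quad x \mapsto [x] \circ u.
\]
The source is exact in $N$, and the target is left exact because $G$ is flat.
For $N=S/M_S$, this is the bijection (\ref{top}), since $qsu=\bar s\pi$.
Therefore $\theta_S$ is bijective by Lemma~\ref{length}(1).

(2) By (1), the formula defines a $\Bbbk$-linear map $g=g_u$.
It is multiplicative because $uab=g(a)ub=g(a)g(b)u$.
It fixes the $e_i$ because $ue_i=e_iu$.
It commutes with the retractions because $\overline{g(a)}\pi=qg(a)u=qua=\bar a\pi$.

(3) By (1), we have $u'=su$ for some $s \in S$.
Composing with $q$, we obtain $\bar s=1$, so that $s$ is invertible.
Then $u'a=s\,g_u(a)u=s\,g_u(a)s^{-1}u'$.
\end{proof}

\begin{Cor}\label{induce}
Assume in addition that $R \in \Art$ and that $P$ is a deformation over $R$ with projection $\pi$.
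Let $G$ be a deformation over $S$.
Then a homomorphism $g: R \to S$ satisfies $g_*P \cong G$ if and only if $g=g_u$ for a lifting $u$ of $\pi$
to $G$.
In particular, any two such homomorphisms are conjugate by an element of $1+M_S$.
\end{Cor}

\begin{proof}
If $h: g_*P \to G$ is an isomorphism, then $u=h \circ [1]$ satisfies $qu=\pi$ and $ua=g(a)u$.
Thus $u$ is a lifting and $g=g_u$.

Conversely, if $g=g_u$, then $u$ is $R$-linear.
Hence it extends to an $S$-linear morphism $h: S \otimes_R P \to G$, which commutes with the projections.
It follows that $N \otimes_S h$ is an isomorphism for $N=S/M_S$.
Since $G$ is flat, the same holds for $N=S$ by Lemma~\ref{length}(1).
\end{proof}

\section{the tower of universal extensions}

From now on, $\{F_i\}$ is a simple collection, i.e., $\dim \Hom(F_i,F_j)=\delta_{ij}$,
and $\dim \Ext^1(F,F)<\infty$.
Here $\Ext^1$ is the group of classes of extensions (\cite{MacLane}~Chapter~XII).

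We recall the construction of \cite{Kawamata}~\S 4.
We put $F_i^{(0)}=F_i$, and define $F_i^{(n+1)}$ by the {\em universal extension}
\[
0 \to \bigoplus_j \Ext^1(F_i^{(n)},F_j)^* \otimes F_j \to F_i^{(n+1)} \to F_i^{(n)} \to 0,
\]
whose class is given by the identity maps of the spaces $\Ext^1(F_i^{(n)},F_j)$.
These spaces are finite dimensional, since $F_i^{(n)}$ is a finite iterated extension of members of the
collection.
Summing over $i$, we obtain exact sequences
\begin{equation}\label{tower}
0 \to K^{(n)} \to F^{(n+1)} \xrightarrow{p_n} F^{(n)} \to 0,
\end{equation}
where $K^{(n)}$ is a finite direct sum of copies of the $F_j$.
Let $\pi_n=p_0 \cdots p_{n-1}: F^{(n)} \to F$.

We need only two familiar properties of universal extensions.
The first corresponds to \cite{Kawamata}~Lemma~3.6.

\begin{Lem}\label{universal}
(1) The morphism $\pi_n: F^{(n)} \to F$ satisfies (\ref{top}).

(2) Let $0 \to L \to X \to Y \to 0$ be exact, where $L$ is a finite direct sum of copies of the $F_j$.
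Then, for any $v: F^{(n)} \to Y$, the composition $vp_n: F^{(n+1)} \to Y$ factors through $X \to Y$.
\end{Lem}

\begin{proof}
From (\ref{tower}) we obtain an exact sequence
\[
\begin{split}
0 \to \Hom(F^{(n)},F_j) \xrightarrow{p_n^*} \Hom(F^{(n+1)},F_j) &\to \Hom(K^{(n)},F_j) \\
&\xrightarrow{\delta} \Ext^1(F^{(n)},F_j) \xrightarrow{p_n^*} \Ext^1(F^{(n+1)},F_j).
\end{split}
\]
Since the collection is simple, we have $\Hom(K^{(n)},F_j)=\Ext^1(F^{(n)},F_j)^{**}$,
and $\delta$ is the canonical isomorphism by the choice of the class.
Hence the first $p_n^*$ is bijective, which gives (1) by induction from $\End(F)=\Bbbk^r$.
Moreover the second $p_n^*$ is zero.
So the class in $\Ext^1(Y,L)$ of the sequence in (2) becomes zero when pulled back by $vp_n$,
which gives (2).
\end{proof}

By (1), $R^{(n)}=\End(F^{(n)})$ is an $r$-pointed algebra, with the ideal $M^{(n)}=\{a \mid \pi_na=0\}$.

\begin{Thm}[Kawamata]\label{main}
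(1) We have $R^{(n)} \in \Art$, and $\pi_n$ induces an isomorphism
$\phi^{(n)}: R^{(n)}/M^{(n)} \otimes_{R^{(n)}} F^{(n)} \to F$ which makes $F^{(n)}$ an $r$-pointed NC deformation
of $\{F_i\}$ over $R^{(n)}$.

(2) These deformations form a versal sequence.
\end{Thm}

\begin{proof}
(1) We prove the assertion, together with $(M^{(n)})^{n+1}=0$, by induction on $n$.
For $n=0$ it is clear, because $R^{(0)}=\Bbbk^r$ is semi-simple.
Assume that it holds for $n$.
We write (\ref{tower}) as
\[
0 \to K \to P \xrightarrow{p} P' \to 0,
\]
and put $(R,M,\pi)=(R^{(n+1)},M^{(n+1)},\pi_{n+1})$ and $(R',M')=(R^{(n)},M^{(n)})$.

The morphism $p$ is a lifting of $\pi$ to the deformation $P'$.
Hence Proposition~\ref{free} gives a homomorphism of $r$-pointed algebras $f_n: R \to R'$ with $f_n(a)p=pa$.
For any $b \in R'$, there is $a \in R$ with $bp=pa$ by Lemma~\ref{universal}(2).
Thus $f_n$ is surjective.
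Its kernel is
\[
I=\{a \in R \mid pa=0\}=\Hom(P,K).
\]
By Lemma~\ref{universal}(1), every morphism $P \to K$ factors through $\pi$.
Hence $I$ is finite dimensional and $IM=0$.
Since $M^{n+1} \subset I$, we obtain $M^{n+2}=0$ and $R \in \Art$.

Each summand $F_j$ of $K$ is a quotient of $P$, so that $IP=K$.
Therefore $p$ and $\pi$ induce isomorphisms
\begin{equation}\label{fiber}
R' \otimes_R P \cong P', \qquad R/M \otimes_R P \cong R'/M' \otimes_{R'} P' \cong F.
\end{equation}

It remains to prove the flatness.
Since $\Hom(P,F)=\pi R \cong R/M$, the second isomorphism says that the evaluation
$\Hom(P,L) \otimes_R P \to L$ is an isomorphism for $L=F$.
By additivity, the same is true for $L=F_j$ and for $L=K$.
Thus, in the commutative diagram with exact rows
\[
\begin{CD}
@. I \otimes_R P @>>> M \otimes_R P @>>> M' \otimes_{R'} P' @>>> 0 \\
@. @VVV @VVV @VVV @. \\
0 @>>> K @>>> P @>>> P' @>>> 0,
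\end{CD}
\]
the left vertical arrow is an isomorphism.
The right one is a monomorphism because $P'$ is flat over $R'$.
Hence so is the middle one, and $P$ is flat over $R$ by Lemma~\ref{length}(2).

(2) The $f_n$ are surjective, and $f_{n*}F^{(n+1)} \cong F^{(n)}$ by (\ref{fiber}).
We check the two conditions of Definition~\ref{versal}.

Let $G$ be a deformation over $S$ with projection $q$, and take any $n$ such that $M_S^{n+1}=0$.
We put $G_m=S/M_S^{m+1} \otimes_S G$, so that $G_0=F$ and $G_n=G$.
By the flatness, the kernel of $G_{m+1} \to G_m$ is $M_S^{m+1}/M_S^{m+2} \otimes_S G$.
It is a finite direct sum of copies of the $F_j$, because the module $M_S^{m+1}/M_S^{m+2}$ is semi-simple.
Starting from the identity $F^{(0)} \to G_0$ and applying Lemma~\ref{universal}(2) $n$ times,
we obtain $v: F^{(n)} \to G$ with $qv=\pi_n$.
Then $u=\sum_i e_ive_i$ is a lifting of $\pi_n$, since $q$ and $\pi_n$ commute with the $e_i$.
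By Corollary~\ref{induce}, we have $G \cong g_*F^{(n)}$ for $g=g_u: R^{(n)} \to S$.
This is the first condition.

Let $g$ and $g'$ be two homomorphisms which induce $G$.
After composing with transition maps, we may assume that they have the same source.
By Corollary~\ref{induce}, they are conjugate by an element of $1+M_S$.
Such a conjugation acts trivially on $M_S/M_S^2$, hence $dg=dg'$.

Finally, let $f: R^{(m)} \to R^{(1)}$ be the transition map for $m \ge 1$.
We claim that $\Ker(f)=(M^{(m)})^2$.
The inclusion $\supset$ holds because $(M^{(1)})^2=0$.
For the other one, let $t: R^{(m)} \to S=R^{(m)}/(M^{(m)})^2$ be the quotient map.
Since $M_S^2=0$, we have shown that $t_*F^{(m)} \cong g_*F^{(1)} \cong (gf)_*F^{(m)}$ for some
$g: R^{(1)} \to S$.
Then $t$ and $gf$ are conjugate, so that $\Ker(f) \subset \Ker(gf)=\Ker(t)$, as claimed.
Thus the transition maps identify $M^{(m)}/(M^{(m)})^2$ with $M^{(1)}$ for all $m \ge 1$,
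and the second condition is proved.
\end{proof}

\begin{Rem}\label{remarks}
(1) We test flatness on finitely generated modules, as does the proof in \cite{Kawamata},
because $\mathcal A$ need not have infinite direct sums.
If infinite direct sums exist and are exact, then Lemma~\ref{length}(2) gives flatness for all modules.
Indeed $\Tor_1(-,G)$ then commutes with direct sums, and any module $N$ has the finite filtration
$\{NM_R^m\}$ with semi-simple quotients.

(2) The proof describes all deformations.
The last paragraph, with $n$ in place of $1$, shows that $R^{(n)} \cong R^{(m)}/(M^{(m)})^{n+1}$ for $m \ge n$.
By Proposition~\ref{free}(1), the liftings to a given $G$ form one orbit of the group $\Gamma_S$ of elements
of $1+M_S$ which commute with the $e_i$.
Hence, if $M_S^{n+1}=0$, the isomorphism classes of deformations over $S$ correspond bijectively to the
$\Gamma_S$-conjugacy classes of homomorphisms $R^{(n)} \to S$.
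This is the $r$-pointed form of the classifications in \cite{Paskunas} and \cite{BB2}.
\end{Rem}

The introduction of \cite{Kawamata} also speaks of arbitrary iterated non-trivial extensions as deformations,
whereas the theorem there, like Theorem~\ref{main}, is stated for the universal ones.
The following example shows that some restriction is necessary.

\begin{Expl}
Let $\mathcal A$ be the category of finite dimensional left modules over the free algebra
$\Bbbk\langle x,y \rangle$, let $r=1$, and let $F=\Bbbk$ with $x$ and $y$ acting as zero.
Let $G$ have a basis $v_0,v_1,v_2$ with $xv_0=v_1$ and $yv_1=v_2$, the other products $xv_i$ and $yv_i$
being zero.
Then $G \to G/\Bbbk v_2 \to F$ is a succession of two non-trivial extensions by $F$, and $\Hom(G,F)=\Bbbk$.
An endomorphism of $G$ is determined by the image of $v_0$, which must be killed by $y$.
Hence $\dim \End(G) \le 2$.
If $G$ were a deformation over a ring $S$, then $\dim S=\dim G=3$ by the flatness.
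But Proposition~\ref{free}(1) with $P=G$ and $u=\mathrm{id}$ would give $S \cong \End(G)$, a contradiction.
\end{Expl}

\begin{thebibliography}{9}

\bibitem{BB1}
Bodzenta, Agnieszka; Bondal, Alexey.
{\em Flops and spherical functors}.
arXiv:1511.00665.

\bibitem{BB2}
Bodzenta, Agnieszka; Bondal, Alexey.
{\em Categorifying non-commutative deformations}.
arXiv:2004.03084.

\bibitem{DW}
Donovan, Will; Wemyss, Michael.
{\em Noncommutative deformations and flops}.
Duke Math. J. {\bf 165} (2016), 1397--1474.

\bibitem{Kawamata}
Kawamata, Yujiro.
{\em On multi-pointed non-commutative deformations and Calabi-Yau threefolds}.
Compos. Math. {\bf 154} (2018), 1815--1842. arXiv:1512.06170.

\bibitem{Kawamata2}
Kawamata, Yujiro.
{\em On non-commutative formal deformations of coherent sheaves on an algebraic variety}.
EMS Surv. Math. Sci. {\bf 8} (2021), 237--263.

\bibitem{Laudal}
Laudal, O. A.
{\em Noncommutative deformations of modules}.
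Homology Homotopy Appl. {\bf 4} (2002), no. 2, 357--396.

\bibitem{MacLane}
Mac Lane, Saunders.
{\em Homology}.
Grundlehren Math. Wiss. {\bf 114}, Springer, 1963.

\bibitem{Paskunas}
Pa\v{s}k\={u}nas, Vytautas.
{\em The image of Colmez's Montreal functor}.
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 118} (2013), 1--191. arXiv:1005.2008.

\bibitem{Ringel}
Ringel, Claus Michael.
{\em Representations of $K$-species and bimodules}.
J. Algebra {\bf 41} (1976), 269--302.

\end{thebibliography}

\end{document}
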